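\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Computing Zigzag Persistence in Linear Space and Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zigzag filtration is a sequence of simplicial complexes in which simplices are both inserted and deleted. Its barcode can be computed in matrix multiplication time, but the algorithms that do so may need quadratic memory. In linear space the best known running time is cubic, even for filtrations without deletions. We present a randomized algorithm that computes the barcode of any zigzag filtration with $m$ insertions and deletions in $\tO(m^{5/2})$ time and $O(m)$ space. It does not use fast matrix multiplication. In the same space we compute compatible representatives for all bars in $\tO(m^2n)$ time, where $n$ is the size of the largest complex. We prove that black-box algorithms such as ours cannot make this second bound subcubic in $m$. For $N$ points, we obtain the degree-one Vietoris--Rips barcode in $\tO(N^5)$ time with memory proportional to the distance matrix, and we show that this problem is as hard as computing arbitrary barcodes with $N^{2-o(1)}$ simplices.
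\end{abstract}

\section{Introduction}

Persistent homology~\cite{ELZ} summarizes a growing sequence of simplicial complexes by a \emph{barcode}, which records the lifetime of each homological feature. Zigzag persistence~\cite{CdS} does the same for sequences that may also shrink. To locate a feature in the data one needs, in addition, a \emph{representative} for its bar, that is, a compatible choice of cycles along the bar. In this paper we ask how fast these objects can be computed when the memory is proportional to the size of the input.

Let $m$ be the number of insertions and deletions and $n$ the size of the largest complex. Carlsson, de Silva and Morozov~\cite{CdSM} compute the barcode in $O(mn^2)$ time and $O(n^2)$ space. Dey, Hou and Morozov~\cite{DHM} compute all representatives in $O(m^2n)$ time and $O(mn)$ space. Both tasks can also be done in $O(m^\omega)$ time and $O(m^2)$ space~\cite{MMS,DH,MS,Apex}, where $\omega$ is a feasible exponent for matrix multiplication. Any $\omega>9/4$ is now known to be feasible~\cite{OAI,AvdBZ}. All these algorithms store reduced matrices or explicit bases. These can be dense although the boundary matrix is sparse, so the memory is quadratic when $n$ is comparable to $m$.

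Chen and Kerber~\cite{CK} avoid dense matrices by using Wiedemann's rank algorithm~\cite{Wie}. Their Monte Carlo algorithm runs in linear space, but it spends roughly quadratic time on each bar, and hence cubic time on the barcode. To our knowledge, no algorithm has achieved linear space and subcubic time together, even for non-zigzag filtrations.

We present an algorithm that computes the barcode of any zigzag filtration in $\tO(m^{5/2})$ time and $O(m)$ space (Theorem~\ref{thm:main}). Here $\tO$ hides logarithmic factors. We then compute all representatives in $\tO(m^2n)$ time and $O(m)$ space (Theorem~\ref{thm:reps}). This matches the time of~\cite{DHM} up to logarithmic factors and saves a factor $n$ in memory.

The method has two further consequences for non-zigzag filtrations. The degree-one Vietoris--Rips barcode of $N$ points takes $\tO(N^5)$ time and $O(N^2)$ space (Theorem~\ref{thm:rips}), whereas the standard reduction can take $\Theta(N^7)$ time and $\Theta(N^4)$ space~\cite{GW}. The Betti numbers of all complexes in a filtration take $\tO(m^{7/3})$ time and $O(m)$ space (Theorem~\ref{thm:betti}).

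We also prove two limits to further improvement. Consider algorithms that have near-linear memory and use the boundary matrix only by multiplying it with vectors. They need nearly $m^2$ such products for the representatives, while $\tO(m^{3/2})$ suffice for the barcode (Theorem~\ref{thm:lower}). Next, Edelsbrunner and Parsa~\cite{EP} reduced the rank of a sparse matrix to Betti numbers, and Kolbe and Mayr~\cite{KM} derived from this a barrier quadratic in $N$ for approximating Vietoris--Rips barcodes. For exact barcodes we raise the barrier to quartic, by encoding any sparse matrix with $N^{2-o(1)}$ entries in $N$ points (Theorem~\ref{thm:encode}).

\paragraph{An illustrative example.}
Insert vertices $a,b,c$ and then edges $ac,bc,ab$. The boundary matrix $D$ of the edges has its first pivot in row $3$ and column $1$. Eliminating this pivot leaves the \emph{Schur complement} $S$:
\[
D=\begin{pmatrix}1&0&1\\0&1&1\\1&1&0\end{pmatrix},\qquad
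S=D-D[:,1]\,D[3,1]^{-1}D[3,:]=\begin{pmatrix}0&1&1\\0&1&1\\0&0&0\end{pmatrix}.
\]
The remaining pivot of $D$ is the pivot $(2,2)$ of $S$. In general $S$ is dense, but it is determined by $D$ and the \emph{positions} of the pivots found so far. Our algorithm stores only these positions. It extracts further pivots from $S$ by combining two observations.
\begin{itemize}
\item First, the Lanczos iteration produces the inverse of a sparse matrix as a stream of rank-one terms, and it needs only a few vectors of memory. A single pass over the stream takes nearly quadratic time, the cost of one rank computation. During this pass we can accumulate any $O(m)$ entries of the inverse. In particular, we can compute a $\sqrt m\times\sqrt m$ compression of $S$, which we call a \emph{sketch}.
\item Second, $O(\log m)$ adaptively chosen sketches reveal the next $\sqrt m$ pivots of $S$, wherever they lie. Hence $\tO(\sqrt m)$ passes give the entire barcode.
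\end{itemize}

The tools behind these observations are classical. The rank-one expansion of the inverse goes back to Lanczos~\cite{Lan} and to Hestenes and Stiefel~\cite{HS}. Our randomization over finite fields follows~\cite{Wie,KS,EK}. Random compression is used to find independent rows in~\cite{CKL,SY}, and Schur complements are used for persistence in~\cite{MMS,MS}. Block Krylov methods invert a sparse matrix in subcubic time~\cite{EGGSV,CasK}, but they need superlinear space.

\section{Core definitions}\label{sec:defs}

The input is a \emph{simplex-wise zigzag filtration}
\[
\Fcal:\ \varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow K_m,
\]
in which \emph{arrow} $i$ passes from $K_i$ to $K_{i+1}$ by inserting or deleting one simplex $\sigma_i$. Let $n=\max_i|K_i|$. Homology is taken over $\Z_2$ and in all degrees. The module $\Hm(\Fcal)$ is a direct sum of interval modules $\Ical^{[b,d]}$~\cite{CdS}, and the intervals $[b,d]$ are its \emph{bars}.

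Space is counted in words of $O(\log m)$ bits, and the output is write-only. We assume that the simplices have bounded dimension. Otherwise the space bounds are multiplied by the dimension, which is $O(\log n)$. \emph{With high probability} (w.h.p.) means with probability $1-m^{-c}$ for any prescribed constant $c$.

The following definition is that of~\cite{MO,DHM}, expressed in terms of chains.

\begin{definition}[Representative]
A \emph{representative} for a bar $[b,d]$ of degree $p$ is a sequence of $p$-cycles $z_\alpha$ of $K_\alpha$, for $b\le\alpha\le d$, such that $z_\alpha$ and $z_{\alpha+1}$ are homologous in the larger of $K_\alpha$ and $K_{\alpha+1}$, and the following hold.
\begin{description}
\item[Birth condition:] If arrow $b-1$ is an insertion, then $\sigma_{b-1}\in z_b$. If it is a deletion, then $z_b$ is homologous to $\partial\sigma_{b-1}$ in $K_b$.
\item[Death condition (for $d<m$):] If arrow $d$ is a deletion, then $\sigma_d\in z_d$. If it is an insertion, then $z_d$ is homologous to $\partial\sigma_d$ in $K_d$.
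\end{description}
\end{definition}

We will compute the representatives of different bars independently. The next standard fact permits this (compare~\cite[Proposition~1]{DHM}).

\begin{proposition}\label{prop:basis}
Every bar has a representative. For any choice of one representative per bar, the classes of the cycles at index $\alpha$ form a basis of $\Hm(K_\alpha)$.
\end{proposition}
\begin{proof}
Fix a decomposition $\Hm(\Fcal)=\bigoplus_k\Ical_k$. Each arrow starts or ends exactly one bar, so the bars are distinct. Consider the map induced by adding a simplex $\sigma$. Its kernel is spanned by $[\partial\sigma]$, and a class lies outside its image exactly when its cycles contain $\sigma$. Hence cycles generating $\Ical_k$ form a representative.

Conversely, a representative for the $k$-th bar defines a morphism $\Ical_k\to\Hm(\Fcal)$, whose component in $\Ical_k$ is nonzero by the birth condition. Together these morphisms form an endomorphism of $\bigoplus_k\Ical_k$ with invertible diagonal entries. Its other entries are maps between non-isomorphic indecomposables, so they lie in the radical of the endomorphism ring. The endomorphism is therefore invertible.
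\end{proof}

\begin{definition}[Pivots]
A matrix is \emph{reduced} if the lowest nonzero entries of its nonzero columns lie in distinct rows. Every matrix can be reduced by adding multiples of columns to later columns. The positions of the resulting lowest entries are its \emph{pivots}, which we order by column. The \emph{size} of a matrix is the total number of its rows, columns and nonzero entries.
\end{definition}

The number of pivots in rows $\ge i$ and columns $\le j$ is the rank of that submatrix~\cite{CEM}. This has three consequences.
\begin{enumerate}
\item[(P1)] The pivots do not depend on the reduction, and they do not change when the field is extended.
\item[(P2)] A column contains a pivot if and only if it is not in the span of the earlier columns. A row contains a pivot if and only if it is not in the span of the later rows.
\item[(P3)] Deleting rows or columns without pivots, or deleting a final segment of the columns, does not affect the remaining pivots.
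\end{enumerate}

We may assume $K_m=\varnothing$ when computing the barcode, because we can append at most $m$ deletions and truncate the bars afterwards. Regard every insertion as creating a new cell. Form the non-zigzag filtration consisting of a cone vertex, then the cells in order of insertion, and then the cones over the cells in reverse order of deletion. Each cell corresponds to its insertion arrow and each cone to a deletion arrow. The boundary matrix $D_\Fcal$ of this filtration has size $O(m)$ and can be built in $O(m\log m)$ time and $O(m)$ space.

\begin{proposition}[Dey and Hou~\cite{DH}]\label{prop:convert}
The pivots of $D_\Fcal$ correspond bijectively to the bars of $\Fcal$. A pivot whose row and column belong, in either order, to arrows $i<j$ corresponds to the bar $[i+1,j]$.
\end{proposition}

The degree of this bar is $\dim\sigma_i$ if arrow $i$ is an insertion and $\dim\sigma_i-1$ otherwise.

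It remains to find the pivots of a matrix $D$ over $\Z_2$ of size at most $\mu$. We work in an extension field $\E$ with at least $\mu^C$ elements, where $C$ is a large constant. For example, take $\E=\Z_2[x]/(x^{2\cdot3^j}+x^{3^j}+1)$ for the least sufficient $j$. An element of $\E$ occupies $O(1)$ words, and a field operation takes polylogarithmic time. Throughout, we put $s=\lceil\sqrt\mu\rceil$.

\begin{definition}[Light matrix]
A matrix over $\E$ with $O(\mu)$ rows and columns is \emph{light} if it is described by $O(\mu)$ words, and both it and its transpose can be applied to a vector in $\tO(\mu)$ time and $O(\mu)$ space.
\end{definition}

Submatrices of $D$ are light. A \emph{random Hankel matrix} has entries $H[i,j]=h_{i+j}$, with the $h_k$ independent and uniform in $\E$. Applying it takes one polynomial multiplication~\cite{CanK}, so it is light. The same is true of a block diagonal matrix with Hankel blocks, and of a product of a bounded number of light matrices. Every random matrix below is drawn afresh.

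\section{Schur complements as sketches}\label{sec:sketch}

Let $I$ and $J$ be the sets of rows and columns of the first $r$ pivots of $D$. We first check that these sets determine the rest of the reduction.

\begin{proposition}\label{prop:schur}
The matrix $D[I,J]$ is invertible, and the pivots of
\begin{equation}\label{eq:schur}
S=D-D[:,J]\,D[I,J]^{-1}D[I,:]
\end{equation}
are exactly the pivots of $D$ after the first $r$. For $r=0$ we read this as $S=D$.
\end{proposition}
\begin{proof}
By (P3), the $r\times r$ matrix $D[I,J]$ has $r$ pivots, so it is invertible. Let $t=\max J$. The first $t$ columns of $D$ lie in the span of $D[:,J]$, so the first $t$ columns of $S$ vanish. The rows of $S$ in $I$ also vanish.

Now place a reduced form of the first $t$ columns of $D$ next to a reduced form of the remaining columns of $S$. The resulting matrix arises from $D$ by adding multiples of columns to later columns. It is reduced, because the pivots of the first part lie in the rows $I$, where the second part is zero. The claim follows from (P1).
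\end{proof}

\begin{definition}[Sketch]
A \emph{sketch} of $S$ is a product $WSU$ in which $W$ and $U$ are light, $W$ has at most $2s$ rows, and $U$ has at most $2s$ columns.
\end{definition}

A sketch has $O(\mu)$ entries, so it fits in memory. The intermediate products $WS$ and $SU$ need not fit. The next proposition lets us avoid them.

\begin{proposition}\label{prop:lanczos}
Let $B$ be a light $r\times r$ matrix, and let $P$ and $Q$ be light matrices with $r$ columns and $r$ rows respectively. There is a procedure running in $\tO(\mu^2)$ time and $O(\mu)$ space that either returns $O(\mu)$ prescribed entries of $PB^{-1}Q$ or reports failure. It always fails if $B$ is singular. Otherwise it fails with probability at most $4r^3/|\E|$.
\end{proposition}

For the proof we need the fact that Hankel matrices preserve rank, which is a form of a result of Kaltofen and Saunders~\cite{KS}.

\begin{proposition}\label{prop:hankel}
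Let $X$ have rank $\rho$, and let $H$ be a random Hankel matrix with at least $\rho$ rows. Then $HX$ and $X$ have the same row space, except with probability at most $\rho/|\E|$.
\end{proposition}
\begin{proof}
It suffices to show $\rank HX=\rho$, so we may assume that $H$ has $\rho$ rows and $X$ has $\rho$ columns. By the Cauchy--Binet formula,
\[
\det HX=\sum_T\det H[:,T]\,\det X[T,:],
\]
and some $\det X[T,:]$ is nonzero. Order monomials lexicographically with $h_2>h_3>\cdots$, and let $T=\{j_1<\dots<j_\rho\}$. The variable of least index in $H[:,T]$ occurs only in its top left entry. By induction, the leading monomial of $\det H[:,T]$ is $h_{1+j_1}\cdots h_{\rho+j_\rho}$. This monomial determines $T$, so the minors of $H$ are linearly independent. Thus $\det HX$ is a nonzero polynomial of degree $\rho$ in the $h_k$, and the Schwartz--Zippel lemma applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lanczos}]
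Draw a random Hankel matrix $H$ and a random diagonal matrix $\Delta=\diag(\delta_1,\dots,\delta_r)$, both $r\times r$, and random vectors $u_0,v_0\in\E^r$. Put $M=\Delta HB$ and $u_{-1}=v_{-1}=0$. For $j=0,\dots,r-1$ compute
\begin{gather*}
\gamma_j=u_j^TMv_j,\qquad a_j=u_j^TM^2v_j/\gamma_j,\qquad b_j=\gamma_j/\gamma_{j-1}\quad(b_0=0),\\
v_{j+1}=Mv_j-a_jv_j-b_jv_{j-1},\qquad u_{j+1}=M^Tu_j-a_ju_j-b_ju_{j-1}.
\end{gather*}
Report failure if some $\gamma_j$ is zero.

\smallskip\noindent\textbf{The expansion.}
We have $v_j=p_j(M)v_0$ and $u_j=p_j(M^T)u_0$ for a monic polynomial $p_j$ of degree $j$. Consider the symmetric bilinear form $\langle f,g\rangle=u_0^TMf(M)g(M)v_0$ on polynomials. We claim that the $p_j$ are pairwise orthogonal. Assume this for $p_0,\dots,p_j$. Then $\langle xp_j,p_i\rangle=\langle p_j,xp_i\rangle$ equals $0$ for $i<j-1$, equals $\gamma_j$ for $i=j-1$, and equals $a_j\gamma_j$ for $i=j$. So the recurrence makes $p_{j+1}$ orthogonal to all of them.

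Suppose no failure occurs. Then $(u_i^TMv_j)_{0\le i,j<r}$ is the invertible matrix $\diag(\gamma_0,\dots,\gamma_{r-1})$. Hence $M$ and $B$ are invertible, and $M^{-1}=\sum_j\gamma_j^{-1}v_ju_j^T$. Since $B^{-1}=M^{-1}\Delta H$, we obtain
\begin{equation}\label{eq:stream}
PB^{-1}Q=\sum_{j=0}^{r-1}\gamma_j^{-1}\,(Pv_j)\,(Q^TH^T\Delta u_j)^T .
\end{equation}
In step $j$ we compute the two vectors of the $j$-th term and add its contribution to each prescribed entry. This takes $\tO(\mu)$ time. Only the two latest pairs $u_j,v_j$ are kept, so the space is $O(\mu)$.

\smallskip\noindent\textbf{The failure probability.}
Let $B$ be invertible, and let $G_k=\det(u_0^TM^{i+j+1}v_0)_{0\le i,j<k}$. If the iteration reaches $\gamma_{k-1}$, then $G_k=\gamma_0\cdots\gamma_{k-1}$ by orthogonality. Thus there is no failure if $G_1,\dots,G_r$ are all nonzero. As a polynomial in the random choices, $G_k$ has degree at most $2k^2+2k\le4r^2$. By the Schwartz--Zippel lemma, it suffices to find, for each $k$, a point over the algebraic closure of $\E$ at which $G_k\ne0$.

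By the proof of Proposition~\ref{prop:hankel}, each leading principal minor of $HB$ is a nonzero polynomial in the entries of $H$. Fix $H$ so that none of them vanishes. Following Wiedemann~\cite{Wie}, choose $\delta_1,\delta_2,\dots$ in turn so that the leading $j\times j$ block of $M$ has $j$ distinct nonzero eigenvalues. To see that this is possible, note that for $\delta_j=0$ the eigenvalues of the block are the previous $j-1$ together with $0$, and these are distinct. The discriminant of the block is therefore a nonzero polynomial in $\delta_j$, and any nonzero $\delta_j$ avoiding its roots will do.

Write $M=Y\diag(\lambda_1,\dots,\lambda_r)Y^{-1}$, and let $e$ be the sum of the first $k$ unit vectors. For $v_0=Ye$ and $u_0=Y^{-T}e$ we get
\[
G_k=\prod_{i\le k}\lambda_i\prod_{i<j\le k}(\lambda_i-\lambda_j)^2\ne0.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:sketch}
Any sketch can now be computed w.h.p.\ in $\tO(\mu^2)$ time and $O(\mu)$ space. We obtain $WDU$ one column at a time. For the second term of~\eqref{eq:schur}, we apply Proposition~\ref{prop:lanczos} with $P=WD[:,J]$, $B=D[I,J]$ and $Q=D[I,:]U$.
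\end{remark}

\begin{remark}\label{rmk:solve}
We also recover the known bounds~\cite{Wie,KS} of $\tO(\mu^2)$ time and $O(\mu)$ space for computing the rank of a light matrix $A$ and for solving a consistent system $Ay=f$. Let $W$ and $U$ be random Hankel matrices with $k$ rows and $k$ columns respectively. Then $WAU$ is singular if $k>\rank A$. Otherwise it is invertible w.h.p., by two applications of Proposition~\ref{prop:hankel}. A binary search on $k$ therefore finds the rank. For $k=\rank A$, the map $W$ is injective on the column space of $A$, so $y=U(WAU)^{-1}Wf$ is a solution. If $A$ and $f$ are over $\Z_2$, the constant coefficients of the entries of $y$ form a solution over $\Z_2$.
\end{remark}

Finally, we show how to locate $s$ pivot rows among many rows by running $s$ binary searches together.

\begin{proposition}\label{prop:locate}
Let $X$ have at most $\mu$ rows and at most $s$ columns. Its pivot rows can be found w.h.p.\ from $O(\log\mu)$ products $WX$, where each $W$ is light and has at most $2s$ rows. The additional cost is $\tO(\mu+s^3)$ time and $O(\mu)$ space.
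\end{proposition}
\begin{proof}
Pad $X$ with zero rows so that their number is a power of two, at least $2$. For an interval $T$ of rows, let $c(T)$ be the number of pivot rows in $T$, and let $V_T$ be the span of the rows after $T$. By (P2), $c(T)$ is the rank of $X[T,:]$ modulo $V_T$.

We descend through the dyadic intervals one level at a time. For the intervals of the current level we know upper bounds $\bar c(T)\ge c(T)$ whose sum is at most $s$. Initially there is one interval, with bound $s$.

For each half $T'$ of each interval $T$, draw a random Hankel matrix $H_{T'}$ with $\bar c(T)$ rows and $|T'|$ columns. Let $W$ be the block diagonal matrix of these, where a block may have no rows. Then $W$ is light and has at most $2s$ rows. Apply Proposition~\ref{prop:hankel} in the quotient by $V_{T'}$. It shows that w.h.p.\ the rows of $H_{T'}X[T',:]$ and the rows of $X[T',:]$ have the same span modulo $V_{T'}$.

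By induction from the last interval to the first, the rows of $WX$ belonging to $T'$ and to all later intervals have the same span as the corresponding rows of $X$. Gaussian elimination on $WX$ from bottom to top therefore gives every $c(T')$ exactly, in $O(s^3)$ field operations. These numbers sum to $\rank X\le s$ and serve as the bounds for the next level. At the last level the intervals are single rows.
\end{proof}

\section{Algorithm}\label{sec:alg}

We now describe the algorithm \textsc{SketchZigzag}. It builds $D=D_\Fcal$, finds the pivots of $D$ in phases, and converts them to bars by Proposition~\ref{prop:convert}. Between phases it stores only $D$ and a list of pivots. The invariant is that this list is an initial segment of the pivots of $D$. The list determines $I$ and $J$, and hence the matrix $S$ of~\eqref{eq:schur}, which is never formed.

\subsection{A phase of \textsc{SketchZigzag}}

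\begin{enumerate}
\item \textbf{Find the columns.} Draw a random Hankel matrix $H$ with $s$ rows. Find the set $J'$ of pivot columns of $HS$, by applying Proposition~\ref{prop:locate} to $(HS)^T$ with its rows in reverse order. If $J'=\varnothing$, stop.
\item \textbf{Find the rows.} Find the set $I'$ of pivot rows of $S[:,J']$, again by Proposition~\ref{prop:locate}.
\item \textbf{Pair them.} Compute $S[I',J']$, reduce it, and append its pivots to the list.
\end{enumerate}

\begin{proposition}\label{prop:pivots}
Suppose that $D$ has size at most $\mu$ and that all but its last $c$ pivots are known. Then the phases find the remaining pivots w.h.p.\ in $\tO(c\mu^{3/2}+\mu^2)$ time and $O(\mu)$ space.
\end{proposition}
\begin{proof}
Consider one phase. Let $k=\min(s,\rank S)$, and let $J''$ consist of the first $k$ pivot columns of $S$. By Proposition~\ref{prop:hankel}, the columns of $HS[:,J'']$ are independent w.h.p. For $j\in J''$, the columns of $S$ before $j$ are spanned by the members of $J''$ before $j$, and this remains true in $HS$. So every member of $J''$ is a pivot column of $HS$. There are no others, because $\rank HS\le k$. Thus $J'=J''$.

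By (P3), the pivots of $S[:,J']$, and then those of $S[I',J']$, are the first $k$ pivots of $S$. By Proposition~\ref{prop:schur} these are the next $k$ pivots of $D$. The invariant is therefore preserved, and the algorithm stops after $\lceil c/s\rceil+1$ phases.

Each product requested in Steps 1 and 2 is a sketch of $S$ or the transpose of one, and $S[I',J']$ is also a sketch. A phase thus consists of $O(\log\mu)$ sketches and eliminations on matrices with $O(s)$ rows and columns. By Remark~\ref{rmk:sketch}, it takes $\tO(\mu^2)$ time and $O(\mu)$ space. Altogether we invoke Propositions~\ref{prop:lanczos} and~\ref{prop:hankel} $\tO(\mu)$ times, each with failure probability $O(\mu^3)/|\E|$. A union bound finishes the proof.
\end{proof}

Since $D_\Fcal$ has size $O(m)$, Propositions~\ref{prop:convert} and~\ref{prop:pivots} give our main result.

\begin{theorem}\label{thm:main}
The barcode of a zigzag filtration with $m$ insertions and deletions can be computed, with high probability, in $\tO(m^{5/2})$ time and $O(m)$ space.
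\end{theorem}

\begin{remark}
More memory can be traded for time. Take any $s$ between $\sqrt m$ and $m$, add the terms of~\eqref{eq:stream} in groups of $s$ by fast matrix multiplication, and use fast elimination~\cite{DPS} on the sketches. A phase then takes $\tO(m^2+ms^{\omega-1})$ time, so the total is $\tO(m^3/s+m^2s^{\omega-2})$ in $O(s^2)$ space. For instance, $O(m^{3/2})$ words suffice for time $\tO(m^{9/4})$.
\end{remark}

\subsection{Computing the representatives}

Fix a bar $[b,d]$ of degree $p$ and length $\ell=d-b+1$. Let $L$ be the cell complex consisting of $K_b$ and one new cell for each insertion among the arrows $b,\dots,d-1$. A new cell is attached to the copies of its faces that are present when it is inserted. Then $|L|\le n+\ell$, and each $K_\alpha$ with $b\le\alpha\le d$ is a subcomplex of $L$.

We describe a representative by two chains in $L$. The idea of recovering a zigzag representative from chains in the union of the complexes is due to Dey, Hou and Morozov~\cite{Apex}. They read these chains from a reduced matrix, whereas we find them by solving a sparse system.

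\begin{definition}[Seed]
A \emph{seed} for $[b,d]$ consists of a $p$-cycle $z$ of $K_b$ and a $(p+1)$-chain $x$ supported on $L\setminus K_d$, such that $z$ satisfies the birth condition, and $z+\partial x$ lies in $K_d$ and satisfies the death condition.
\end{definition}

\begin{proposition}\label{prop:seed}
Every bar has a seed. Given a seed $(z,x)$, let $x_\alpha$ be the part of $x$ on the cells deleted by arrows $b,\dots,\alpha-1$. Then the cycles $z_\alpha=z+\partial x_\alpha$ form a representative.
\end{proposition}
\begin{proof}
Take any representative $(z'_\alpha)$. Its cycles are homologous in $L$, so $z'_d=z'_b+\partial c$ for some chain $c$ of $L$. Write $c=x+y$ with $x$ supported on $L\setminus K_d$ and $y$ on $K_d$. Then $z'_b+\partial x=z'_d+\partial y$ lies in $K_d$ and is homologous to $z'_d$ there. The death condition depends only on the homology class, so $(z'_b,x)$ is a seed.

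Now let $(z,x)$ be a seed. Every cell of $z_\alpha$ lies in $K_b$ or is a face of a cell of $x_\alpha$, so it has been inserted by index $\alpha$. If a $p$-cell has been deleted by index $\alpha$, then so have all its cofaces in $L$. Its coefficient in $z_\alpha$ then equals its coefficient in $z+\partial x$, which is zero. Hence $z_\alpha$ is a cycle of $K_\alpha$. The cycles $z_\alpha$ and $z_{\alpha+1}$ are equal or differ by the boundary of the cell deleted by arrow $\alpha$, and that cell belongs to $K_\alpha$. Finally, $z_b=z$ and $z_d=z+\partial x$ satisfy the birth and death conditions.
\end{proof}

\begin{theorem}\label{thm:reps}
The barcode of $\Fcal$ and representatives for all its bars can be computed, with high probability, in $\tO(m^2n)$ time and $O(m)$ space. Given one bar of length $\ell$, a representative for it takes $\tO(m+(n+\ell)^2)$ time and $O(m)$ space.
\end{theorem}
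\begin{proof}
One scan of $\Fcal$ builds $L$. The conditions on a seed are affine equations in $z$, $x$ and at most two further chains, which witness the homologies required in $K_b$ and $K_d$. This system has size $O(n+\ell)$, and it is consistent by Proposition~\ref{prop:seed}. We solve it by Remark~\ref{rmk:solve}, over the field used for the barcode. The cycles $z_\alpha$ can then be written out one at a time, in $\tO(n\ell)$ time in total.

There are at most $m$ bars, each of length at most $m$. Their lengths sum to $\sum_i\dim\Hm(K_i)\le mn$. Hence the sum of $(n+\ell)^2$ over all bars is at most $2mn^2+2m^2n$. By Proposition~\ref{prop:basis}, the representatives give compatible bases.

For the barcode we use Theorem~\ref{thm:main} if $n\ge\sqrt m$. Otherwise we use the algorithm of~\cite{CdSM}, whose $O(n^2)$ space is then $O(m)$. In both cases the time is $\tO(m^2n)$.
\end{proof}

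\subsection{Adaptation to non-zigzag filtrations}

Theorem~\ref{thm:main} covers non-zigzag filtrations as a special case. When the simplices are given implicitly, we need not even store the complex.

\begin{theorem}\label{thm:rips}
The degree-one Vietoris--Rips barcode of a metric space on $N$ points can be computed, with high probability, in $\tO(N^5)$ time and $O(N^2)$ space.
\end{theorem}
\begin{proof}
We need the pivots of the matrix whose rows are the edges and whose columns are the triangles. Sort the edges. For each edge in turn, list the triangles in which it is the last edge. This generates the columns in filtration order in $O(N^2)$ space.

Read the columns in $O(N)$ groups of $N^2$. After each group, discard the columns without pivots, which (P3) allows. Fewer than $N^2$ columns survive, so the current matrix always has size $O(N^2)$. By Proposition~\ref{prop:pivots}, a group containing $c$ pivots takes $\tO(cN^3+N^4)$ time. The numbers $c$ sum to less than $N^2$.
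\end{proof}

The Betti numbers along a non-zigzag filtration depend only on which columns contain pivots. For this question one Lanczos pass can serve many parts of the filtration at once.

\begin{theorem}\label{thm:betti}
The pivot columns of a matrix $D$ of size $\mu$ can be found, with high probability, in $\tO(\mu^{7/3})$ time and $O(\mu)$ space. Hence the Betti numbers of all complexes in a non-zigzag filtration of length $m$ take $\tO(m^{7/3})$ time and $O(m)$ space.
\end{theorem}
\begin{proof}
Let $h=\lceil\mu^{1/3}\rceil$. Pad $D$ with zero columns and split it into windows $D_1,\dots,D_h$ of $h^2$ consecutive columns. Let $V_w$ be the span of the first $w$ windows. Compute all the numbers $c_w=\dim V_w/V_{w-1}$ by Remark~\ref{rmk:solve}. We then perform $h$ rounds, each of which classifies the next $h$ columns of \emph{every} window.

At the start of a round, let $J_w$ be the set of pivot columns found so far in window $w$. Draw a random Hankel matrix $G_w$ with $c_w-|J_w|$ columns. By the transpose of Proposition~\ref{prop:hankel}, w.h.p.\ the columns of $B_w=[\,D[:,J_w]\ \ D_wG_w\,]$ give a basis of $V_w/V_{w-1}$. Thus the columns of the light matrix $B=[B_1\cdots B_h]$ form a basis of the column space of $D$. For a random Hankel matrix $W$ with $\rank D$ rows, $WB$ is invertible w.h.p. The matrix $(WB)^{-1}WD$ then lists the coordinates of the columns of $D$ in this basis.

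A column of window $w$ has zero coordinates on $B_{w'}$ for $w'>w$. Its coordinates on $D_wG_w$ therefore describe it modulo $V_{w-1}$ and the columns already classified in window $w$. Let $X_w$ be the matrix of these coordinates for the next $h$ columns of the window. By (P2), the pivot columns of $D$ among them are those of $X_w$. By Proposition~\ref{prop:hankel}, they are w.h.p.\ those of $H_wX_w$, where $H_w$ is a random Hankel matrix with $h$ rows.

The $h$ matrices $H_wX_w$ together make up $h^3=O(\mu)$ entries of one product $P(WB)^{-1}WD$. Here $P$ selects the coordinates on each $D_wG_w$ and applies $H_w$ to them, so $P$ is light. By Proposition~\ref{prop:lanczos}, a round takes $\tO(\mu^2)$ time and $O(\mu)$ space.
\end{proof}

\section{Limits to further improvement}

\subsection{Representatives in the black-box model}

When $n$ is comparable to $m$, Theorem~\ref{thm:reps} takes cubic time. We show that this is unavoidable for algorithms of our kind.

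A \emph{black-box algorithm} is given a non-zigzag filtration of a chain complex over $\Z_2$ with $m$ cells. It knows the degrees of the cells, but it can access the boundary operator only through \emph{queries} $x\mapsto\partial x$ and $x\mapsto\partial^Tx$. Computation between queries is free. Our algorithms are of this kind, because they use sparsity only to answer such queries, and a product over $\E$ amounts to $O(\log m)$ queries. With $O(m\log m)$ bits of memory, they make $\tO(m^{3/2})$ queries for the barcode and $\tO(m^2)$ queries for the representatives.

\begin{theorem}\label{thm:lower}
Let $m$ be a multiple of $24$, and let $m\le\Lambda\le m^2/288$. Suppose that a black-box algorithm with $\Lambda$ bits of memory writes a representative cycle for each bar, one cycle after another, and is correct with probability at least $2/3$. Then it makes $\Omega(m^3/\Lambda)$ queries in the worst case.
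\end{theorem}

The proof uses the method of Borodin and Cook~\cite{BC}. A related bound for finding null vectors over the reals appears in~\cite{MSSV}.

\begin{proof}
Let $t=m/3$. Insert $t$ cells of degree one, and then $2t$ cells of degree two whose boundary matrix $A$ is uniformly random. The degree-two representatives are linearly independent vectors of $\ker A$, and there are at least $t$ of them. Fix the random bits used after each query so that the algorithm is correct for at least $2/3$ of the matrices $A$. We may assume that it makes at most $t^2$ queries. Divide the run into at most $8t$ stages of $q=t/8$ queries, and let $k=\lceil4\Lambda/t\rceil\le t/8$.

Fix a stage and a memory content at its start. These determine a decision tree of depth $q$ that does not depend on $A$. We bound the probability, over uniform $A$, that the tree writes at least $k$ complete degree-two cycles and that the first $k$ are independent vectors of $\ker A$. Append these $k$ vectors as further queries to $A$.

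Call a query $x\mapsto Ax$ \emph{new} if $x$ is not in the span of the earlier such queries. Call it \emph{lucky} if it is new and $Ax$ is in the span of their answers. The number of lucky queries is the dimension of the kernel of $A$ on the span of all the queries to $A$. In the event under consideration it is at least $k$.

Given all earlier answers, the answer to a new query is constrained only by the at most $q$ queries to $A^T$. It is therefore uniform on an affine subspace of dimension at least $t-q$. So the query is lucky with probability at most $2^{q+k}/2^{t-q}\le2^{-5t/8}$. The probability of $k$ lucky queries is at most
\[
\binom{q+k}{k}2^{-5kt/8}\le\bigl((t/4)\,2^{-5t/8}\bigr)^k\le2^{-kt/2}\le2^{-2\Lambda}.
\]

There are at most $8t\cdot2^\Lambda$ choices of stage and memory content, and $8t\cdot2^{-\Lambda}<1/3$. Hence for some $A$ the algorithm is correct and no stage writes $k$ complete degree-two cycles. Each stage then finishes at most $k$ such cycles, counting one begun earlier. There are thus at least $t/k\ge8$ stages, and at least $(t/k-1)q=\Omega(m^3/\Lambda)$ queries.
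\end{proof}

\begin{remark}
The matrix in this proof is dense. The theorem does not exclude a faster algorithm for simplicial complexes that exploits the individual entries of the boundary matrix.
\end{remark}

\subsection{Encoding a matrix in a Vietoris--Rips filtration}

The exponent $5$ in Theorem~\ref{thm:rips} is twice the exponent in Theorem~\ref{thm:main}. The next theorem shows that the special structure of Vietoris--Rips filtrations cannot lower this ratio.

\begin{theorem}\label{thm:encode}
Given a matrix $D$ over $\Z_2$ of size $\mu$, one can construct in $\mu^{1+o(1)}$ time a metric space on $\mu^{1/2+o(1)}$ points from whose degree-one Vietoris--Rips barcode the pivots of $D$ can be read.
\end{theorem}
\begin{proof}
We may assume that $D$ has no zero column. Let it have $a$ rows and $b$ columns. We build a graph whose edges carry variables and whose triangles impose equations on them.

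\smallskip\noindent\textbf{Step 1: null edges.}
Let $G$ be a graph whose edges are marked \emph{null} or \emph{free}. Let $A(G)$ be the vector space generated by the edges, modulo the null edges and the boundaries of all triangles of $G$. We extend $G$ to a graph $G^+$ as follows. Add a vertex $o$, and join it to each vertex $v$ of $G$ by a path $o,v^*,v$ through a new vertex $v^*$. These paths create no triangles. They form a spanning tree whose fundamental cycles correspond to the edges of $G$.

Next, for each null edge $vw$, add a vertex adjacent to exactly $o,v^*,v,w,w^*$. These five vertices induce the fundamental cycle of $vw$, so the new vertex fills that cycle with a disk. Hence the first homology of the clique complex of $G^+$ is $A(G)$. This identification is compatible with the insertion of free edges.

\smallskip\noindent\textbf{Step 2: gates and links.}
A \emph{gate} is a triple of variables, read as the equation that their sum is zero. Its three positions are its \emph{ports}. For row $i$ of $D$, take a gate $(\xi_i,\theta_i,\theta'_i)$. For column $j$, with ones in rows $i_1,\dots,i_t$, take the gates
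\[
(\eta_{j,0},\theta''_j,\theta''_j)\qquad\text{and}\qquad(\eta_{j,l-1},\xi_{i_l},\eta_{j,l})\quad(1\le l\le t).
\]
The space generated by the variables modulo the gates has a basis consisting of all $\xi_i$, $\theta_i$ and $\theta''_j$. In this space $\eta_{j,0}=0$ and $\eta_{j,t}=\sum_iD[i,j]\xi_i$.

List the ports of each variable in some order, and direct a \emph{link} from each port to the next. For column $j$, add a \emph{late link} from the last port of $\eta_{j,t}$ to the first port of $\eta_{j,0}$. Every port is the tail of at most one link and the head of at most one link.

There are $O(\mu)$ gates. We realize them by the construction of Ruzsa and Szemer\'edi~\cite{RS}. Take a set $R\subseteq[1,g]$ of $g^{1-o(1)}$ integers with no three-term arithmetic progression~\cite{Beh}. On three disjoint copies of $[1,3g]$, form the triangles $(x,x+y,x+2y)$ for $x\in[1,g]$ and $y\in R$. They are edge-disjoint, and their union contains no other triangle. Choose $g=\mu^{1/2+o(1)}$ large enough, and keep one triangle for each gate. Its three edges are free and stand for the ports of the gate.

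Add isolated vertices so that the vertex set $V$ has a power of two, $\nu=\mu^{1/2+o(1)}$, as its size. Orient the edges cyclically among the three parts. Each port is now an ordered pair $(u,v)\in V\times V$.

\smallskip\noindent\textbf{Step 3: routing the links.}
A \emph{network} is a Bene\v{s} graph~\cite{Ben} with $\nu$ inputs and $\nu$ outputs, with every edge subdivided once. It has $O(\nu\log\nu)$ vertices and edges, it has no triangles, and its inputs and outputs are pairwise non-adjacent. Any partial injection from inputs to outputs is realized by vertex-disjoint paths, which can be found in $O(\nu\log\nu)$ time. These paths meet the inputs and outputs only at their ends. Because of the subdivision, their union is an induced subgraph.

Let $P$ be a network with inputs $p_0(v)$ and outputs $p_1(v)$, for $v\in V$. Let $Q$ consist of two networks in series, from the vertices $q_0(v)$ to the $q_1(v)$ and from the $q_1(v)$ to the $q_2(v)$. Add $P$ and $Q$ to the graph, and join each $v\in V$ to $p_0(v)$, $p_1(v)$, $q_0(v)$ and $q_2(v)$. All these edges are null.

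Give each link, from $(u,v)$ to $(u',v')$ say, a color $\kappa\in V$, so that links with the same $u$ or the same $u'$ get different colors. This is an edge coloring of a bipartite multigraph of degree at most $\nu$, so it exists and can be found in near-linear time~\cite{COS}. The \emph{track} of the link is the sequence of pairs
\begin{multline*}
(u,v),\ (p_0(u),v),\ (p_0(u),q_0(v))\rightsquigarrow(p_0(u),q_1(\kappa))\\
\rightsquigarrow(p_1(u'),q_1(\kappa))\rightsquigarrow(p_1(u'),q_2(v')),\ (p_1(u'),v'),\ (u',v').
\end{multline*}
In each of the three stages marked $\rightsquigarrow$, one coordinate is fixed and the other follows a path through a network. Links that share the fixed coordinate have distinct inputs and distinct outputs, so we route them together along disjoint paths. Different tracks then share no pairs other than ports. Make every pair of every track a free edge. This completes the graph $G$.

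\smallskip\noindent\textbf{Step 4: the triangles.}
Two consecutive pairs of a track form a triangle with a null edge, and this triangle makes them equal in $A(G)$. We check that these triangles and the gates are the only triangles of $G$. We distinguish cases by the number of vertices in $V$.
\begin{itemize}
\item \emph{Three.} The triangle is a gate.
\item \emph{Two.} A vertex of $Q$ has at most one neighbor in $V$, so the third vertex is some $p_i(u)$. Its neighbors in $V$ are $u$ and certain $v$ for which $(u,v)$ is a port. These $v$ lie in one part and are non-adjacent. So the triangle is $\{p_i(u),u,v\}$, the first or last triangle of a track.
\item \emph{One.} The other two vertices are adjacent and both have a neighbor in $V$. They must therefore form a pair $(p_0(u),q_0(v))$ or $(p_1(u),q_2(v))$ of a track. The only neighbor of the second in $V$ is $v$. So this is the second or second-to-last triangle of that track.
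\item \emph{None.} Since $P$ and $Q$ have no triangles, one vertex $w$ lies in one of them and two adjacent neighbors of $w$ lie in the other. If $w$ is some $p_0(u)$, $p_1(u)$ or $q_1(\kappa)$, its neighbors on the other side are the vertices of the paths routed with $w$ fixed. Their union is induced, so the triangle belongs to a track. For any other $w$, its neighbors on the other side are inputs or outputs of networks, and no two are adjacent.
\end{itemize}

\smallskip\noindent\textbf{Step 5: the metric.}
Insert the edges of $G^+$ at the following times.
\begin{itemize}
\item At time $0$, insert all edges except the free ones.
\item At time $i$, for $1\le i\le a$, insert the port of $\xi_i$ in the gate of row $i$.
\item At time $a+1$, insert the remaining free edges, except for the second pair in the track of each late link.
\item At time $a+1+j$, for $1\le j\le b$, insert the missing pair of the late link of column $j$.
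\end{itemize}
At time $i\le a$ the graph $G$ has no triangles, so $A(G)$ has the basis $\xi_1,\dots,\xi_i$. At time $a+1+j$, for $0\le j\le b$, each complete track identifies its two ports, and an incomplete track imposes no relation on the ports. Hence $A(G)$ is then the span of the $\xi_i$ modulo the first $j$ columns of $D$, plus a direct summand with basis $\theta_i,\theta''_{j'}$ that does not depend on $j$. The bars that die by time $a+b+1$ are therefore exactly the intervals $[i,a+1+j)$ for the pivots $(i,j)$ of $D$.

Give an edge inserted at time $\tau$ the length $1+\tau/(a+b+2)$, and put non-adjacent vertices at distance $2$. All distances lie in $[1,2]$, so they form a metric. At scales in $[1,2)$ its Vietoris--Rips filtration is the filtration of clique complexes just described. There are $O(\nu\log\nu)=\mu^{1/2+o(1)}$ points, and the construction takes $\nu^{2+o(1)}$ time.
\end{proof}

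\begin{remark}
Consider an algorithm for degree-one Vietoris--Rips barcodes on $N$ points. If it ran in $O(N^{5-\varepsilon})$ time and $N^{2+o(1)}$ space, then by Proposition~\ref{prop:convert} it would lower the exponent of Theorem~\ref{thm:main} for all zigzag filtrations, in $m^{1+o(1)}$ space. If it ran in $O(N^{4-\varepsilon})$ time with any amount of memory, it would compute the rank of every sparse matrix over $\Z_2$ in subquadratic time, improving on Wiedemann's bound~\cite{Wie}.
\end{remark}

\section{Conclusion}

We have shown that subcubic time and linear space can be achieved together for zigzag barcodes, and hence for ordinary ones. The algorithm keeps only the positions of the pivots and examines the rest of the reduced matrix through small sketches. Representatives can be computed in the same space, with a number of matrix--vector products that is nearly optimal for black-box algorithms.

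We do not know whether the exponent $5/2$ is optimal in linear space. Theorem~\ref{thm:betti} lowers it to $7/3$ when, in a non-zigzag filtration, the births and deaths need not be paired. It is also open whether the barcode can be computed in $\tO(mn^{3/2})$ time and linear space, and whether the probability of error can be removed.

\end{document}
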